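# Castillo's lower bound for Gaussian posteriors from the parallelogram law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Castillo's lower bound on posterior contraction rates for Gaussian priors. If two points lie in a ball, their half-sum lies in that ball and their half-difference lies in the centred ball. The parallelogram law turns these two facts into the two terms of the concentration function. The proof uses neither the Cameron–Martin formula, nor Anderson's inequality, nor a minimiser in the reproducing kernel Hilbert space. It gives a finite-sample bound with the optimal threshold constant. We also show that a factor 1/2, omitted from the original definition of the concentration function, is necessary.

## 1. The theorem

Let $Z$ be a centred, tight Gaussian element of a Banach space $(\mathbb B,\|\cdot\|)$, with law $\Pi$ and reproducing kernel Hilbert space $\mathbb H$. For $g\in\mathbb B$ and $\varepsilon>0$, put

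$$
J_g(\varepsilon)=\inf\{\|h\|_{\mathbb H}^2: h\in\mathbb H,\ \|h-g\|<\varepsilon\},\qquad
\varphi_g(\varepsilon)=\tfrac12J_g(\varepsilon)-\log \mathbf P(\|Z\|<\varepsilon).
$$

We use $\Pi$ as the prior in an arbitrary sequence of experiments $(P_f^{(n)})$ with observations $X=X^{(n)}$. Write $\mathbf E_f$ for expectation under $P_f^{(n)}$, and use the subscript $0$ for the true parameter $f_0$. Let $L_f=\log(p_0^{(n)}/p_f^{(n)})(X)$ be the log-likelihood ratio, and let

$$
B_{KL}(f_0,\alpha)=\{f:\ \mathbf E_0L_f\le n\alpha^2,\ \operatorname{Var}_0L_f\le n\alpha^2\}.
$$

**Theorem** (Castillo [1, Theorem 1]). *Let $f_0$ belong to the support of $\Pi$, and let $c>0$. Suppose that $\alpha_n\to0$, $n\alpha_n^2\to\infty$ and $\Pi(B_{KL}(f_0,\alpha_n))\ge e^{-cn\alpha_n^2}$. If $\zeta_n\to0$ satisfies*

$$
\varphi_{f_0}(\zeta_n)\ge(2+c)\,n\alpha_n^2, \tag{1}
$$

*then $\mathbf E_0\Pi(\|f-f_0\|\le\zeta_n\mid X^{(n)})\to0$.*

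We prove the following stronger statement.

**Finite-sample form.** *Let $f_0$ belong to the support of $\Pi$, let $\alpha,\zeta,\Delta>0$, and put $N=n\alpha^2$. If $\Pi(B_{KL}(f_0,\alpha))\ge e^{-cN}$ and $\varphi_{f_0}(\zeta)\ge(1+c)N+\Delta$, then*

$$
\mathbf E_0\Pi(\|f-f_0\|\le\zeta\mid X)\le \frac{4N}{\Delta^2}+e^{-\Delta/2}. \tag{2}
$$

The theorem is the case $\Delta=N$. Taking $\Delta=\eta N$ shows that $2+c$ can be replaced by any constant greater than $1+c$.

**A necessary correction.** Formula (1) of [1] prints the concentration function without the factor $1/2$:

$$
\tilde\varphi_g(\varepsilon)=J_g(\varepsilon)-\log\mathbf P(\|Z\|<\varepsilon).
$$

The shifted-ball inequality quoted there from [2, 3] needs this factor, so the theorem that the argument of [1] establishes is the one stated above. With $\tilde\varphi$ and the constant $2+c$, the statement is false, even in Gaussian white noise (Section 4). The slip affects only a constant. Since $\varphi\ge\tilde\varphi/2$, (2) proves the theorem for $\tilde\varphi$ with any constant greater than $2+2c$. Section 4 shows that no constant below $2+2c$ works.

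## 2. Previous proofs and what is new

Castillo deduces the theorem from two quoted lemmas. See also [4, Section 2.3] for a recent account of the method.

The first lemma says that sets of very small prior mass have small posterior mass. It appears in Barron, Schervish and Wasserman [5] and in Ghosal and van der Vaart [6]. It is usually proved by bounding the denominator in Bayes' formula from below. Kleijn's remote contiguity approach [7] uses a change of measure instead. We follow that idea and claim no novelty for it.

The second lemma contains the difficulty. It is the inequality of Kuelbs, Li and Linde [2]:

$$
\Pi(\|f-f_0\|\le\varepsilon)\le e^{-\varphi_{f_0}(\varepsilon)}. \tag{3}
$$

The simplest proof I know in the literature is the one in van der Vaart and van Zanten [3, Lemma 5.3], Ghosal and van der Vaart [8, Proposition 11.19] and Lambley [9, Proposition 3.1]. It has five steps.

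1. Show that the $\mathbb H$-norm has a minimiser $h^*$ on the closed ball.
2. Shift by $h^*$, using the Cameron–Martin formula.
3. Derive the variational inequality $\langle h-h^*,h^*\rangle_{\mathbb H}\ge0$ for $h\in\mathbb H$ in the ball.
4. Use the series expansion of $Z$ to extend this inequality from $\mathbb H$, typically a null set, to almost every point of the ball.
5. Recentre the ball by Anderson's inequality [10]. That inequality is itself proved from the Brunn–Minkowski or Prékopa–Leindler inequality and a finite-dimensional approximation.

A separate argument is needed to pass between open and closed balls.

**The new proof** replaces all of this by the Prékopa–Leindler inequality, applied to a ball and its mirror image. It obtains the whole of (3) from the tools that the known proof spends on step 5 alone. Steps 1–4 disappear, and the same inequality handles the boundary of the ball.

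Combining Prékopa–Leindler with the parallelogram law is Maurey's device for proving Gaussian concentration [11]. The observation here is that the midpoints between a ball and its mirror image form the centred ball. Keeping the measure of this set gives exactly the small-ball term of $\varphi$. I have not found this derivation of (3) in the literature.

## 3. The proof

### Two textbook tools

The only Gaussian theorem we cite is the series expansion [12, Theorem 3.5.1]. If $(h_i)$ is an orthonormal basis of the separable space $\mathbb H$, then there are independent standard normal variables $\xi_i$ such that

$$
Z_m:=\sum_{i\le m}\xi_ih_i\longrightarrow Z\quad\text{almost surely in }\mathbb B.
$$

If $\mathbb H$ is finite-dimensional, take $m=\dim\mathbb H$ throughout.

The other tool is the midpoint Prékopa–Leindler inequality, with one variable reflected. We include its standard proof (see [13]) so that no work is hidden.

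**(PL)** *Let $u,v,w\ge0$ be bounded Borel functions on $\mathbb R^m$ with bounded support. If $u(x)v(y)\le w(\frac{x-y}2)^2$ for all $x,y$, then $\int u\int v\le(\int w)^2$.*

*Proof.* Let $m=1$, and assume that neither $u$ nor $v$ vanishes identically. Replacing $(u,v)$ by $(\lambda u,v/\lambda)$, we may assume that they have the same supremum $M$. For $0<t<M$, take nonempty compact sets $S\subset\{u>t\}$ and $S'\subset\{v>t\}$. The set $\{w>t\}$ contains $\frac12(S-\max S')$ and $\frac12(\max S-S')$, which share just one point. By inner regularity,

$$
2|\{w>t\}|\ge|\{u>t\}|+|\{v>t\}|.
$$

Integrating in $t$ gives $2\int w\ge\int u+\int v\ge2(\int u\int v)^{1/2}$.

For $m>1$, apply the case $m-1$ to the sections $u(s,\cdot)$, $v(t,\cdot)$ and $w(\frac{s-t}2,\cdot)$. Then apply the case $m=1$ to their integrals. ∎

### The prior mass of the ball

Fix $\varepsilon>0$. Let $U$ and $\overline U$ be the open and closed balls of radius $\varepsilon$ about $0$ in $\mathbb B$.

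**Lemma.** *For $a,b\in\mathbb B$ and $J=J_{(a+b)/2}(\varepsilon)$,*

$$
\Pi(a+\overline U)\,\Pi(b+U)\le e^{-J}\,\Pi\big(\tfrac{a-b}2+U\big)^2 .
$$

*Proof.* Let $\gamma$ be the standard Gaussian measure on $\mathbb R^m$, with density $\rho$. Put $Tx=\sum_{i\le m}x_ih_i$, so that $\|Tx\|_{\mathbb H}=|x|$. For $0<\delta<\varepsilon/3$, consider the compact sets

$$
A=\{x:\|Tx-a\|\le\varepsilon+\delta\},\qquad
B=\{y:\|Ty-b\|\le\varepsilon-3\delta\},
$$
$$
C=\{z:\|Tz-\tfrac{a-b}2\|\le\varepsilon-\delta\}.
$$

Let $x\in A$ and $y\in B$. By the triangle inequality, $\frac{x-y}2\in C$ and $\|T\frac{x+y}2-\frac{a+b}2\|<\varepsilon$. The latter gives $|\frac{x+y}2|^2\ge J$. By the parallelogram law,

$$
\rho(x)\rho(y)=e^{-|\frac{x+y}2|^2}\rho\big(\tfrac{x-y}2\big)^2\le e^{-J}\rho\big(\tfrac{x-y}2\big)^2 .
$$

Hence (PL), applied to $\rho1_A$, $\rho1_B$ and $e^{-J/2}\rho1_C$, gives $\gamma(A)\gamma(B)\le e^{-J}\gamma(C)^2$.

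Under $\gamma$, the vector $Tx$ has the law of $Z_m$. Letting $m\to\infty$, Fatou's lemma gives

$$
\mathbf P(\|Z-a\|\le\varepsilon)\,\mathbf P(\|Z-b\|<\varepsilon-3\delta)\le e^{-J}\,\mathbf P\big(\|Z-\tfrac{a-b}2\|<\varepsilon\big)^2 .
$$

Now let $\delta\downarrow0$. ∎

Put $\bar p=\Pi(f_0+\overline U)$ and $p=\Pi(f_0+U)=\Pi(-f_0+U)$. Since $f_0$ is in the support, $p>0$. The lemma with $(a,b)=(f_0,-f_0)$ and with $(a,b)=(f_0,f_0)$ gives, respectively,

$$
\bar p\,p\le p^2\qquad\text{and}\qquad \bar p\,p\le e^{-2\varphi_{f_0}(\varepsilon)}.
$$

The first inequality shows that $\bar p=p$. The second is then (3).

### The posterior mass of the ball

Let $\psi=\Pi(\|f-f_0\|\le\zeta\mid X)\in[0,1]$. The prior average of the posterior is the prior, so (3) gives

$$
\int\mathbf E_f\psi\,d\Pi(f)=\Pi(\|f-f_0\|\le\zeta)\le e^{-(1+c)N-\Delta}. \tag{4}
$$

Put $t=N+\Delta/2$. For $f\in B_{KL}(f_0,\alpha)$, split according to whether $L_f>t$ and use Chebyshev's inequality:

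$$
\mathbf E_0\psi\le P_0(L_f>t)+e^t\,\mathbf E_f\psi\le\frac{4N}{\Delta^2}+e^t\,\mathbf E_f\psi .
$$

Average this with respect to $\Pi$ over $B_{KL}(f_0,\alpha)$, which has mass at least $e^{-cN}$. By (4),

$$
\mathbf E_0\psi\le\frac{4N}{\Delta^2}+e^{t+cN-(1+c)N-\Delta}=\frac{4N}{\Delta^2}+e^{-\Delta/2}.
$$

This proves (2), and hence the theorem. ∎

## 4. The constants cannot be improved

This section is not part of the proof. It justifies the claims about constants made in Section 1.

**Proposition.** *Let $\mathbb B=\ell^2$, $Z=(\xi_j/j!^2)_{j\ge1}$ and $f_0=(1/j!)_{j\ge1}$. In each case below, the conclusion of the theorem can fail although all its hypotheses other than (1) hold for large $n$.*

*(a) In the Gaussian white noise model, with $c=51$ and $\tilde\varphi_{f_0}(\zeta_n)\ge(2+c)n\alpha_n^2$.*

*(b) For any $c>0$ and $0<\kappa<1+c$, in suitable experiments, with $\varphi_{f_0}(\zeta_n)\ge\frac12\tilde\varphi_{f_0}(\zeta_n)\ge\kappa n\alpha_n^2$.*

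*Proof.* The prior has full support, and $\|h\|_{\mathbb H}^2=\sum_j j!^4h_j^2$. Write $R=k!$ and $n_k=9R^4$. We claim that for fixed $0<z<1$, as $k\to\infty$,

$$
J_{f_0}(z/R)\ge(1-z)^2R^2,\qquad
\Pi(\|f-f_0\|\le z/R)\ge e^{-(1/2+o(1))R^2}. \tag{5}
$$

The first bound holds because $\|h-f_0\|<z/R$ forces $h_k>(1-z)/R$.

For the second, consider the event that $j!-R^{-2}\le\xi_j\le j!$ for all $j\le k$. Its probability is at least

$$
(\sqrt{2\pi}R^2)^{-k}\exp\Big(-\tfrac12\sum_{j\le k}j!^2\Big)=e^{-(1/2+o(1))R^2}.
$$

On this event, the first $k$ coordinates contribute at most $kR^{-4}=o(R^{-2})$ to $\|Z-f_0\|^2$. The contribution of the other coordinates is independent of the event and has mean $\sum_{j>k}(j!^{-4}+j!^{-2})=o(R^{-2})$. Markov's inequality completes the proof of (5).

**(a)** We observe $X_j=f_j+n^{-1/2}\eta_j$, with independent standard normal $\eta_j$. Here $B_{KL}(f_0,\alpha)$ is the closed ball of radius $\alpha$ about $f_0$.

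At $n=n_k$, take $\alpha_n=1/(30R)$ and $\zeta_n=1/(5R)$, so that $n\alpha_n^2=R^2/100$. By (5), the prior mass condition holds with $c=51$ for large $k$, and

$$
\tilde\varphi_{f_0}(\zeta_n)\ge0.64R^2\ge53\,n\alpha_n^2 .
$$

For $n_k<n<n_{k+1}$, keep $\alpha_n=\alpha_{n_k}$ and choose $\zeta_n\le1/n$ so small that $\tilde\varphi_{f_0}(\zeta_n)\ge53n\alpha_n^2$. This is possible because $\mathbf P(Z=0)=0$.

With $\sigma_j=j!^{-2}$, normal conjugacy gives

$$
\mathbf E_0\int\|f-f_0\|^2\,d\Pi(f\mid X)\le\sum_j\frac{j!^{-2}}{(1+n\sigma_j^2)^2}+2\sum_j\min(\sigma_j^2,n^{-1}).
$$

At $n=n_k$, the second sum is $O(kR^{-4})=o(R^{-2})$. In the first sum:

- the terms $j<k$ total at most $k(R/k)^6/n^2=o(R^{-2})$;
- the term $j=k$ equals $1/(100R^2)$;
- the terms $j>k$ total $o(R^{-2})$.

The right side is therefore $(\frac14+o(1))\zeta_n^2$. By Markov's inequality, $\mathbf E_0\Pi(\|f-f_0\|\le\zeta_n\mid X)\ge\frac34-o(1)$ along $n=n_k$.

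**(b)** Choose $z>0$ small and $\theta>\frac12$ close to $\frac12$, so that $\frac12(1-z)^2\ge\kappa\theta/(1+c)$. For $n_k\le n<n_{k+1}$, put

$$
N=\frac{\theta R^2}{1+c},\qquad \alpha_n=\sqrt{N/n},\qquad \zeta_n=z/R,\qquad A=\{f:\|f-f_0\|\le\zeta_n\}.
$$

By (5), $\frac12\tilde\varphi_{f_0}(\zeta_n)\ge\kappa N$, and $\Pi(A)\ge e^{-(1+c)N}$ for large $n$.

Take a half-space $D$ with $\Pi(D)=e^{-cN}$. Let $X$ be a Bernoulli variable whose success probability is $1$ for $f\in A$, $e^{-N}$ for $f\in D\setminus A$, and $0$ otherwise. Under $f_0$ we have $X=1$ almost surely. For $f\in D$, the variable $L_f$ is therefore the constant $0$ or $N$, so $D\subset B_{KL}(f_0,\alpha_n)$. Nevertheless,

$$
\Pi(A\mid X=1)\ge\frac{\Pi(A)}{\Pi(A)+e^{-(1+c)N}}\ge\frac12 .\qquad∎
$$
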